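\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\de}{\partial}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\dela}{\delta_{\lambda}}
\newcommand{\Dir}{\mathrm{Dir}}

\title[Fundamental solutions for homogeneous hypoelliptic operators]
{Global fundamental solutions for homogeneous hypoelliptic operators
and the exact range of the Lifting method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\LL$ be a linear differential operator on $\R^n$, of any order, homogeneous of degree $\nu>0$ under a family of dilations with homogeneous dimension $q$. We prove that $\LL$ has a global two-sided very regular fundamental kernel if and only if $\LL$ and its transpose $\LL^t$ are hypoelliptic. The kernel can be chosen jointly homogeneous of degree $\nu-q$, up to a logarithmic term when $\nu\geq q$. No vector fields and no group structure are involved. When $\LL$ is a polynomial in homogeneous H\"ormander vector fields and $\nu<q$, we show that a fundamental solution is obtained by saturating a homogeneous kernel on the lifting group if and only if $\LL^t$ satisfies the Rockland condition in the representations weakly contained in $L^2(\R^n)$. The lifted operator need not be hypoelliptic. For every $\nu$, the same condition gives a locally integrable fundamental solution with global pointwise estimates. Local integrability fails in general: we construct homogeneous second-order operators on $\R^3$, hypoelliptic together with their transposes, whose fundamental solutions are distributions of arbitrarily high order.
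\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\R^n$ be equipped with the dilations
$$\dela(x)=(\lambda^{\sigma_1}x_1,\ldots,\lambda^{\sigma_n}x_n),\qquad \sigma_1,\ldots,\sigma_n>0,$$
and set $q=\sum_j\sigma_j$ and $\|x\|=\sum_j|x_j|^{1/\sigma_j}$. Let $\LL$ be a linear partial differential operator (PDO) with smooth complex coefficients which is \emph{homogeneous of degree $\nu>0$}, that is,
$$\LL(u\circ\dela)=\lambda^\nu(\LL u)\circ\dela\qquad(u\in C^\infty(\R^n),\ \lambda>0).$$
Its transpose $\LL^t$ has the same property. As in \cite{BB}, a \emph{fundamental solution} for $\LL$ is a function $\Gamma(x;y)$ such that, for every $x$, $\Gamma(x;\cdot)$ is locally integrable and $\LL\Gamma(x;\cdot)=-\Dir_x$, where $\Dir_x$ is the Dirac mass at $x$.

Biagi and Bonfiglioli \cite{BB} constructed such a function when $\LL=\sum_iX_i^2$ is a sum of squares of H\"ormander vector fields of degree $1$ and $q>2$. They lift $\LL$ to a sub-Laplacian on a Carnot group $\G=(\R^n\times\R^p,\star)$, take the fundamental solution $\gamma$ of this sub-Laplacian, and \emph{saturate} the added variables:
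\begin{equation}\label{eq:sat}
 \Gamma(x;y)=\gamma^\flat(x;y):=\int_{\R^p}\gamma\big((x,0)^{-1}\star(y,\eta)\big)\,\d\eta .
\end{equation}
Pointwise estimates and operators with drift were treated in \cite{BBB}. The most general result that we know is due to Biagi and Bramanti \cite{BiBr}. It covers real operators of any order under three hypotheses: $\LL$ is a polynomial in homogeneous H\"ormander vector fields; the \emph{lifted} versions of $\LL$ and $\LL^t$ are hypoelliptic; and $\nu<q$.

\begin{ex}\label{ex:miz}
The operator $\de_{x_1}+ix_1^2\de_{x_2}$ on $\R^2$ lifts to a non-hypoelliptic operator on the Engel group. Nevertheless it has the homogeneous fundamental solution
$$\Gamma(x;y)=-\frac1{2\pi}\Big(\frac{y_1^3-x_1^3}{3}+i(y_2-x_2)\Big)^{-1}.$$
\end{ex}

The aim of this paper is to remove all three hypotheses, and to determine exactly when formula \eqref{eq:sat} survives. In this generality one has to work with distributions. We use Schwartz's notion of a two-sided very regular kernel.

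\begin{defi}\label{def:kernel}
A \emph{fundamental kernel} for $\LL$ on an open set $U$ is a distribution $\Gamma\in\mathcal D'(U\times U)$, smooth out of the diagonal, such that
\begin{equation}\label{eq:twosided}
 \LL_y\Gamma=\LL^t_x\Gamma=-\Dir_0(x-y),
\end{equation}
and such that the operators
$$T\varphi(x)=\int\Gamma(x;y)\varphi(y)\,\d y,\qquad T^t\varphi(y)=\int\Gamma(x;y)\varphi(x)\,\d x$$
map $C_0^\infty(U)$ into $C^\infty(U)$. It is called \emph{global} if $U=\R^n$.
\end{defi}

For \emph{every} $x\in U$, the map $\varphi\mapsto T\varphi(x)$ is then a distribution $\Gamma(x;\cdot)$ solving $\LL\Gamma(x;\cdot)=-\Dir_x$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\LL$ be any PDO on $\R^n$, homogeneous of degree $\nu>0$.
\begin{enumerate}
\item If $\LL^t$ is hypoelliptic, the equation $\LL u=g$ has a tempered solution for every $g\in\mathcal E'(\R^n)$, in particular for $g=-\Dir_x$.

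\item $\LL$ has a global fundamental kernel if and only if $\LL$ and $\LL^t$ are hypoelliptic. In this case it has one satisfying
\begin{equation}\label{eq:hom}
 \Gamma(\dela x;\dela y)=\lambda^{\nu-q}\big(\Gamma(x;y)+\Pi(x,y)\log\lambda\big)\qquad(\lambda>0),
\end{equation}
where $\Pi$ is a jointly homogeneous polynomial of degree $\nu-q$, possibly zero. Such a kernel is unique up to adding a jointly homogeneous polynomial of degree $\nu-q$.

\item Let $\LL$ and $\LL^t$ be hypoelliptic and let $\nu<q$. Then $\Pi=0$, the kernel in \emph{(2)} is unique, and
$$|\Gamma(x;y)|+|\Gamma(y;x)|\leq C\|y\|^{\nu-q}\qquad\text{if }\|y\|>2\|x\|.$$
Moreover $\Gamma(x;\cdot)$ is the only solution of $\LL u=-\Dir_x$ vanishing at infinity, and the kernel associated with $\LL^t$ is $\Gamma(y;x)$.

\item In the situation of \emph{(3)}, suppose that $\LL$ is a real second-order operator with nonnegative characteristic form. Then $\Gamma$ is a nonnegative function, locally integrable in each variable and jointly.
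\end{enumerate}
\end{thm}

By uniqueness, $\Gamma$ is the function of \cite{BB,BBB,BiBr} whenever those papers apply. Hypoellipticity of $\LL$ alone does not give a solution of $\LL u=-\Dir_x$ (Example \ref{ex:kannai}).

One would like $\Gamma(x;\cdot)$ to be always locally integrable, as it is for left invariant operators on homogeneous groups. This is false, already for second-order operators built with H\"ormander vector fields of degree $1$.

\begin{thm}\label{thm:counter}
Let $k\geq2$ be an integer. On $\R^3$, with $\dela(x)=(\lambda x_1,\lambda x_2,\lambda^{k+1}x_3)$, consider the vector fields of degree $1$
$$X_1=\de_{x_1},\qquad X_2=\de_{x_2}+x_1^k\de_{x_3},\qquad X_3=x_2^k\de_{x_3},$$
and the operator $\LL=X_1^2+X_2^2+X_3^2+i[X_1,X_2]$. Then $\LL$ and $\LL^t$ are hypoelliptic. However, if $x^0=(1,0,0)$, no distribution of order at most $k-2$ solves $\LL u=-\Dir_{x^0}$ near $x^0$. In particular no locally integrable function does.
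\end{thm}

We now turn to the saturation formula. Let $X_1,\ldots,X_m$ be smooth real vector fields, homogeneous of positive integer degrees $w_1,\ldots,w_m$, satisfying H\"ormander's rank condition at $0$. For $I=(i_1,\ldots,i_l)$ put $X_I=X_{i_1}\cdots X_{i_l}$ and $|I|=w_{i_1}+\cdots+w_{i_l}$, and let
\begin{equation}\label{eq:poly}
 \LL=\sum_{|I|=\nu}c_IX_I\qquad(c_I\in\mathbb C,\ \nu>0).
\end{equation}
Let $d$ be the weighted control distance of the $X_i$, with balls $B(x,r)$. The Lie algebra generated by the $X_i$ is that of a graded group $\G=\R^n\times\R^p$, of homogeneous dimension $Q$, which has a natural unitary representation $\pi$ on $L^2(\R^n)$ (see Section \ref{sec:lifting}). Let $\Sigma$ be the set of the irreducible unitary representations $\rho$ of $\G$ weakly contained in $\pi$, that is, with $\|\rho(f)\|\leq\|\pi(f)\|$ for all $f\in L^1(\G)$. Let $A$ be the element of the enveloping algebra given by the same expression as the transpose of \eqref{eq:poly}:
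$$A=\sum_{|I|=\nu}(-1)^lc_I\,X_{i_l}\cdots X_{i_1}.$$
We compare four conditions.
\begin{itemize}
\item[(R)] For every nontrivial $\rho\in\Sigma$, $\rho(A)$ is injective on smooth vectors.
\item[(S)] There is $\gamma\in C^\infty(\G\setminus\{0\})$, homogeneous of degree $\nu-Q$, whose saturation \eqref{eq:sat} is a fundamental solution for $\LL$.
\item[(E)] $\LL$ has a fundamental solution $\Gamma$, smooth out of the diagonal, such that for all $x\neq y$ and all $I,J$ with $|I|+|J|>\nu-q$ (empty words included)
\begin{equation}\label{eq:est}
 \big|X_I^xX_J^y\Gamma(x;y)\big|\leq C_{I,J}\int_{d(x,y)}^\infty\frac{s^{\nu-|I|-|J|}}{|B(x,s)|}\,\frac{\d s}{s}.
\end{equation}
\item[(M)] $\|X_Iu\|_{L^2}\leq C\|\LL^tu\|_{L^2}$ for all $u\in C_0^\infty(\R^n)$ and all $I$ with $|I|=\nu$.
\end{itemize}

\begin{thm}\label{thm:lift}
Let $\LL$ be as in \eqref{eq:poly}.
\begin{enumerate}
\item For every $\nu$, condition \emph{(R)} implies \emph{(E)} and the hypoellipticity of $\LL^t$. The function $\Gamma$ in \emph{(E)} can be chosen to satisfy \eqref{eq:hom} and to be locally integrable in each variable and jointly. If $\LL$ is hypoelliptic too, it is one of the kernels in Theorem \ref{thm:main}\emph{(2)}.
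\item If $\nu<q$, then \emph{(R)} is equivalent to \emph{(S)}.
\item If $\nu$ is a multiple of every $w_i$, then \emph{(R)} is equivalent to \emph{(M)}.
\item If $w_1=\cdots=w_m=1$ and $n\geq2$, then \emph{(R)} is equivalent to \emph{(E)}.
\end{enumerate}
\end{thm}

Thus, for the vector fields of \cite{BB} with $n\geq 2$ and for $\nu<q$, the saturation formula, the pointwise estimates and the maximal hypoellipticity of $\LL^t$ are all equivalent. Hypoellipticity of the lift of $\LL^t$ means that $\rho(A)$ is injective for \emph{all} nontrivial irreducible $\rho$ \cite{HN79}, and this is strictly stronger than (R). The point is that $\gamma$ need not be a fundamental solution on $\G$. It only has to be one modulo kernels whose saturation vanishes.

If $|I|+|J|>\nu-n$, the volume formula of Nagel, Stein and Wainger \cite{NSW} turns \eqref{eq:est} into the bound $Cd^{\nu-|I|-|J|}/|B(x,d)|$, $d=d(x,y)$, of \cite{BBB,BiBr}. We do not characterize the operators for which $\Gamma(x;\cdot)$ is locally integrable: Theorems \ref{thm:main}(4) and \ref{thm:lift}(1) give sufficient conditions, and Theorem \ref{thm:counter} shows that some condition is needed.
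\medskip

We now indicate the earlier work on which the proofs rest. For left invariant operators on homogeneous groups, the homogeneous fundamental solution is due to Folland \cite{Fo75} when $\nu<q$, and the logarithmic one to Geller \cite{Ge} when $\nu\geq q$. Our proof of Theorem \ref{thm:main}(2) follows Folland's idea of correcting a local solution by its dilates, but applies it in both variables at once to the classical local kernel of \cite[Chapter 52]{Tr}. The Liouville theorem that we use is due to Luo \cite{Luo}. The compactness argument for part (1) is in the spirit of Simon \cite{Si}.

Condition (R) comes from the work of Helffer and Nourrigat \cite{HN85}. Part (3) of Theorem \ref{thm:lift} is known from \cite{HN85} and Hebisch \cite{He}, and is included because it costs a few lines. For general H\"ormander systems, maximal hypoellipticity and local parametrices are studied in \cite{AMY,St}. The device of adding a kernel which vanishes on $\Sigma$ is Hebisch's. We combine it with the inversion theorem of Christ, Geller, G{\l}owacki and Polin \cite{CGGP}, which is the one deep result needed.

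Hypoelliptic sums of squares of complex vector fields which lose derivatives were discovered by Kohn \cite{Ko}. His operators are not homogeneous under dilations, but they suggested those of Theorem \ref{thm:counter}. Local integrability of fundamental solutions in the constant coefficient case is studied by H\"ormander \cite{Ho}.
\medskip

The paper is organized as follows. Section \ref{sec:general} proves Theorem \ref{thm:main}. Section \ref{sec:lifting} recalls the Lifting, and Section \ref{sec:division} solves a division problem on $\G$. Theorem \ref{thm:lift} is deduced in Section \ref{sec:fund}. Section \ref{sec:examples} contains examples, among them the second half of Theorem \ref{thm:counter}. The first half is proved in the Appendix.

\section{A general dilation argument for obtaining fundamental solutions}\label{sec:general}

We write $[\alpha]=\sum_j\sigma_j\alpha_j$ and $\mu=\nu-q$. Degrees of polynomials are always meant with respect to $\dela$, and we set $\dela(x,y)=(\dela x,\dela y)$. A smooth homogeneous function is a polynomial, and it vanishes if its degree is negative. Hence $\LL$ and $\LL^t$ annihilate all polynomials of degree less than $\nu$.

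We also use the following consequence of Taylor's formula. If $R$ is smooth on a product of Euclidean balls centred at $0$, and its Taylor series at $0$ has no terms of degree $\leq\mu$, then for some $\varepsilon>0$
\begin{equation}\label{eq:taylor}
 \lambda^{-\mu}R\circ\dela=O(\lambda^\varepsilon)\quad\text{in $C^\infty$, as $\lambda\to0$.}
\end{equation}

The first three lemmas are known \cite{Luo,Tr}. We include their short proofs.

\begin{lem}\label{lem:apriori}
Let $M$ be a hypoelliptic PDO on an open set $\Omega$.
\begin{itemize}
\item[(i)] For every compact $K\subset\Omega$ and every $N$ there are $s$, $C$ and a compact $K'\subset\Omega$ such that
$$\|u\|_{C^N(K)}\leq C\big(\|Mu\|_{C^s(K')}+\|u\|_{L^1(K')}\big)\qquad(u\in C^\infty(\Omega)).$$
\item[(ii)] Let $\Omega=\R^n$ and let $M$ be homogeneous. If $Mu=0$ and $u=O(\|x\|^a)$ at infinity, then $u$ is a polynomial of degree at most $a$. If $Mu=0$ and $u$ vanishes at infinity, then $u=0$.
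\end{itemize}
\end{lem}

\begin{proof}
The Fr\'echet space $\{u\in L^1_{\rm loc}(\Omega):Mu\in C^\infty(\Omega)\}$ equals $C^\infty(\Omega)$, so (i) follows from the open mapping theorem. For (ii) we may assume $a\geq0$. Applying (i) to $u\circ\dela$ gives
$\sup_{\|x\|\leq\lambda}|\de^\alpha u|\leq C\lambda^{a-[\alpha]}$ for $\lambda\geq1$. Hence $\de^\alpha u=0$ when $[\alpha]>a$.
\end{proof}

\begin{lem}\label{lem:joint}
Let $\LL$ and $\LL^t$ be hypoelliptic. If $\Theta\in\mathcal D'(V\times W)$ satisfies $\LL_y\Theta=\LL^t_x\Theta=0$, then $\Theta$ is smooth. Consequently every solution of \eqref{eq:twosided} is a fundamental kernel.
\end{lem}

\begin{proof}
Let $S\varphi(y)=\int\Theta(x,y)\varphi(x)\,\d x$. Since $\LL^tS^t=0$, the operator $S^t$ maps $C_0^\infty(W)$ into $C^\infty(V)$, continuously by the closed graph theorem. So $S$ extends to $\mathcal E'(V)$. Since $S^t\LL^t=0$, we have $\LL S=0$ on $\mathcal E'(V)$, and therefore $S$ maps $\mathcal E'(V)$ into $C^\infty(W)$.

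For $\chi\in C_0^\infty(V)$ and any $s$, the closed graph theorem shows that $u\mapsto S(\chi u)$ is continuous from $H^{-s}(\R^n)$ to $C^\infty(W)$. The map $x\mapsto\Dir_x\in H^{-s}$ is $C^N$ for large $s$. Thus $\chi(x)\Theta(x,y)=S(\chi\Dir_x)(y)$ is smooth.

It follows that a solution of \eqref{eq:twosided} is smooth out of the diagonal. Its operators satisfy $\LL^tT\varphi=\LL T^t\varphi=-\varphi$, so they take values in $C^\infty$.
\end{proof}

\begin{lem}\label{lem:local}
If $\LL$ and $\LL^t$ are hypoelliptic, then $\LL$ has a fundamental kernel on some Euclidean ball $U$ centred at $0$.
\end{lem}

\begin{proof}
Let $M$ be $\LL$ or $\LL^t$. On a small ball $U_1$ centred at $0$, the last term in Lemma \ref{lem:apriori}(i) with $N=0$ can be absorbed for $u\in C_0^\infty(U_1)$. Using that lemma again, for every $N$ we find $s$ such that
$$\|u\|_{H^N}\leq C\|Mu\|_{H^s}\qquad(u\in C_0^\infty(U_1)).$$
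So $Mu\mapsto u$ extends to a bounded operator $H^s(\R^n)\to H^N(\R^n)$.

With $M=\LL$ and $N=0$ we get $E_1:H^s\to L^2$ such that $E_1\LL u=u$ for $u\in C_0^\infty(U_1)$. With $M=\LL^t$ and $N$ the order of $\LL$ we get, by transposition, $E_2:H^{-N}\to H^{-s'}$ such that $\LL E_2f=f$ in $U_1$. Take $\chi\in C_0^\infty(U_1)$ equal to $1$ on a smaller ball $U$, and put
$$E\varphi=E_1\varphi+E_2\big(\chi\,(\varphi-\LL E_1\varphi)\big)\qquad(\varphi\in C_0^\infty(U)).$$
Then $\LL E\varphi=E\LL\varphi=\varphi$ in $U$. The distribution with $T^t=-E$ solves \eqref{eq:twosided}, and Lemma \ref{lem:joint} applies.
\end{proof}

Let $\mathcal Z=\sum_j\sigma_j(x_j\de_{x_j}+y_j\de_{y_j})$ be the generator of the dilations of $\R^n\times\R^n$.

\begin{lem}\label{lem:unique}
Let $\LL$ be hypoelliptic. For $j=1,2$, let $\Gamma_j(x;\cdot)$ be distributions with $\LL\Gamma_j(x;\cdot)=-\Dir_x$ for all $x$. Suppose that, out of the diagonal, $\Gamma_j$ is a smooth function satisfying \eqref{eq:hom} with a homogeneous polynomial $\Pi_j$ of degree $\mu$. Then $\Gamma_1-\Gamma_2$ is a homogeneous polynomial of degree $\mu$.
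\end{lem}

\begin{proof}
For fixed $x$, the difference $D(x,\cdot)$ solves $\LL u=0$. By \eqref{eq:hom} with $\lambda=\|y\|$, it is $O(\|y\|^\mu\log\|y\|)$ at infinity. By Lemma \ref{lem:apriori}(ii) it is a polynomial of degree at most $\mu$. Its coefficients are recovered by interpolation at finitely many points away from $x$, so they are smooth in $x$. Thus $D$ is smooth on $\R^{2n}$ and $(\mathcal Z-\mu)D=\Pi_1-\Pi_2$. The left-hand side has no Taylor term of degree $\mu$, so both sides vanish. Hence $D$ is homogeneous of degree $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $M=\LL^t$. Choose $b\in(0,q)$ such that $b+\mu\neq[\alpha]$ for every $\alpha$, and set
$$\|u\|_*=\sup_x\|x\|^b|u(x)|,\qquad
 \mathfrak p_s(f)=\sum_{|\alpha|\leq s}\sup_x\|x\|^{b+\nu+[\alpha]}|\de^\alpha f(x)|.$$
We claim that for some $s$ and $C$
\begin{equation}\label{eq:weighted}
 \|u\|_*\leq C\,\mathfrak p_s(Mu)\qquad(u\in C_0^\infty(\R^n)).
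\end{equation}
Otherwise there are $u_s\in C_0^\infty$ with $\|u_s\|_*=1$ and $\mathfrak p_s(Mu_s)<1/s$. Both quantities are invariant under $u\mapsto\lambda^bu\circ\dela$. So we may assume that $|u_s(x_s)|=1$ at a point with $\|x_s\|=1$. By Lemma \ref{lem:apriori}(i), a subsequence converges in $C^\infty(\R^n\setminus\{0\})$ to a function $u\neq0$ with $Mu=0$ and $|u(x)|\leq\|x\|^{-b}$.

Since $b<q$, the function $u$ is locally integrable on $\R^n$, and $Mu$ is a finite sum $\sum c_\alpha\de^\alpha\Dir_0$. Let $\varphi\in C_0^\infty$ be equal to $x^\alpha$ near $0$. Testing against $\varphi\circ\dela$ gives
$$\alpha!\,|c_\alpha|\,\lambda^{[\alpha]}=\lambda^\nu\Big|\int u\,(\LL\varphi)\circ\dela\Big|\leq C\lambda^{b+\mu}\qquad\text{for all }\lambda>0 .$$
Hence $c_\alpha=0$. So $Mu=0$ on $\R^n$, and $u=0$ by Lemma \ref{lem:apriori}(ii). This contradiction proves \eqref{eq:weighted}.

If $g\in\mathcal E'$, Lemma \ref{lem:apriori}(i) and \eqref{eq:weighted} give $|\langle g,u\rangle|\leq\mathfrak p(\LL^tu)$ for all $u\in C_0^\infty$, with $\mathfrak p$ a continuous seminorm on $\Sw(\R^n)$. The Hahn--Banach theorem yields a tempered distribution $v$ with $\LL v=g$.
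\medskip

(2) Suppose that a global fundamental kernel exists. Then $T$ and $T^t$ extend to $\mathcal E'$ and do not enlarge singular supports. Since $u=-T^t\LL u=-T\LL^tu$ for $u\in\mathcal E'$, both $\LL$ and $\LL^t$ are hypoelliptic.

Conversely, let $\Gamma^0$ be the kernel on $U$ given by Lemma \ref{lem:local}. For a distribution $F$ on $U\times U$ and $0<\lambda\leq1$, put $F_\lambda=\lambda^{-\mu}F\circ\dela$. It is defined on $\delta_{1/\lambda}(U\times U)\supset U\times U$. By homogeneity every $\Gamma^0_\lambda$ solves \eqref{eq:twosided}. Differentiating at $\lambda=1$, we see that $\Theta=(\mathcal Z-\mu)\Gamma^0$ is annihilated by $\LL_y$ and $\LL^t_x$. So $\Theta$ is smooth by Lemma \ref{lem:joint}.

Write $\Theta=\sum_{a\leq\mu}\Theta^{(a)}+R$, where $\Theta^{(a)}$ is the part of degree $a$ of the Taylor series at $(0,0)$. Set
$$\Pi=\Theta^{(\mu)},\qquad S=\sum_{a<\mu}\frac{\Theta^{(a)}}{a-\mu}+\int_0^1R_\lambda\,\frac{\d\lambda}{\lambda}.$$
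By \eqref{eq:taylor}, $S$ is smooth and $(\mathcal Z-\mu)S=\Theta-\Pi$. Since $\mu<\nu$, the operators $\LL_y$ and $\LL_x^t$ annihilate each $\Theta^{(a)}$ with $a\le\mu$, hence also $R$ and $S$.

Thus $F=\Gamma^0-S$ solves \eqref{eq:twosided} and $(\mathcal Z-\mu)F=\Pi$. The last equation gives $F_\lambda=F+\Pi\log\lambda$ on $U\times U$ for $\lambda\leq1$. Therefore the distributions $F_\lambda-\Pi\log\lambda$ agree on their common domains, which exhaust $\R^{2n}$. They define a distribution $\Gamma$ satisfying \eqref{eq:twosided} and \eqref{eq:hom}. It is a fundamental kernel by Lemma \ref{lem:joint}. Uniqueness is Lemma \ref{lem:unique}.
\medskip

(3) There are no nonzero polynomials of degree $\mu<0$. The estimate follows by homogeneity, since the compact set $\{\|y\|=1,\ \|x\|\leq1/2\}$ misses the diagonal. The remaining assertions follow from Lemma \ref{lem:apriori}(ii) and the symmetry of Definition \ref{def:kernel}.
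\medskip

(4) We have $\LL^t=\sum a_{ij}\de_i\de_j+\sum b_j\de_j$ with real coefficients and $a=(a_{ij})\geq0$. There is no term of order zero because $\nu>0$. By uniqueness $\Gamma$ is real.

Let $0\leq\varphi\in C_0^\infty$. The function $u=T\varphi$ satisfies $\LL^tu\leq0$ and vanishes at infinity. Given a ball, take a real $\chi\in C_0^\infty$ equal to $1$ on it and put $v=T\chi$, so that $\LL^tv=-1$ there. For $\varepsilon>0$ the function $u+\varepsilon v$ has no interior minimum in the ball. Letting $\varepsilon\to0$ and then enlarging the ball, we get $u\geq0$. So $\Gamma(x;\cdot)$ is a nonnegative measure, with a smooth density away from $x$.

We show that it has no atom at $x$. Let $\varphi_\varepsilon(y)=\varepsilon^l\varphi((y-x)/\varepsilon)$, where $\varphi\in C_0^\infty$, $\varphi(0)=0$, and $l,\varphi$ are chosen as follows.
\begin{itemize}
\item If $a(x)\neq0$, take $l=2$, $\nabla\varphi(0)=0$ and $\sum a_{ij}(x)\de_i\de_j\varphi(0)=1$.
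\item If $a(x)=0$, then $a(y)=O(|y-x|^2)$ because $a\geq0$, and $b(x)\neq0$ because $\LL^tv=-1$ is solvable near $x$. Take $l=1$ and $b(x)\cdot\nabla\varphi(0)=1$.
\end{itemize}
In both cases the functions $\LL^t\varphi_\varepsilon$ are uniformly bounded, equal $1$ at $x$, and have supports shrinking to $x$. Their integrals against $\Gamma(x;\cdot)$ equal $-\varphi_\varepsilon(x)=0$. Hence the atom vanishes.

The same argument applies to $\Gamma(\cdot;y)$. Joint local integrability follows from Tonelli's theorem and the continuity of $T\chi$.
\end{proof}

\section{Recalls on the Lifting of homogeneous vector fields}\label{sec:lifting}

The construction below is due to Folland \cite{Fo77}, and the coordinates to Biagi and Bonfiglioli \cite{BB}; see \cite{BiBr} for general weights.

The Lie algebra $\mathfrak g$ generated by $X_1,\ldots,X_m$ is graded by homogeneity, nilpotent and finite dimensional. Its elements are complete and divergence free. Let $\G$ be the corresponding simply connected group, with dilations $D_\lambda$. It acts on $\R^n$ on the right, $x\cdot\exp X$ being the time-one flow of $X$ from $x$. The action preserves Lebesgue measure, and $\dela(x\cdot g)=\dela x\cdot D_\lambda g$.

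Let $\mathrm{pr}$ be a graded projection of $\mathfrak g$ onto $\{X:X(0)=0\}\cong\R^p$; the case $p=0$ is allowed. The map $\exp X\mapsto(0\cdot\exp X,\mathrm{pr}\,X)$ commutes with dilations and is a local diffeomorphism at the identity. It is therefore a global polynomial diffeomorphism, with polynomial inverse and constant Jacobian. We use it to identify $\G$ with $\R^n\times\R^p$. Then Lebesgue measure is a Haar measure, $\R^p$ has homogeneous dimension $Q-q$, and
$$(x,\xi)\star g\in\{x\cdot g\}\times\R^p .$$

The distance $d(x,y)$ is the infimum of the $r>0$ such that $x$ is joined to $y$ in unit time by a path $\dot c=\sum a_i(t)X_i(c)$ with $|a_i|\leq r^{w_i}$. Let $|g|$ be the analogous left invariant distance of $g$ from the identity of $\G$. It is a subadditive homogeneous norm. Since paths lift,
$$d(x,y)=\inf\{|g|:x\cdot g=y\}.$$

The representation $\pi$ is $\pi(g)u(x)=u(x\cdot g)$. We identify the enveloping algebra with the distributions supported at the identity. Every unitary representation $\rho$ then satisfies $\rho(f*h)=\rho(f)\rho(h)$ and $\rho(f^*)=\rho(f)^*$ on smooth vectors, where $f^*(g)=\overline{f(g^{-1})}$. We have $\pi(X)=X$ for $X\in\mathfrak g$, and $\pi(A)=\LL^t$. The basic observation is that \emph{the saturation of $f$ is the kernel of $\pi(f)$}:
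$$\pi(f)u(x)=\int_\G f(g)\,u(x\cdot g)\,\d g=\int_{\R^n}f^\flat(x;y)\,u(y)\,\d y .$$
If $f\in\Sw(\G)$, then $f^\flat$ is smooth on $\R^{2n}$. With $\check f(g)=f(g^{-1})$ and $f_t=t^{-Q}f\circ D_{1/t}$, we have
\begin{equation}\label{eq:flat}
 f^\flat(y;x)=(\check f)^\flat(x;y),\qquad (f_t)^\flat=t^{-q}f^\flat\circ\delta_{1/t},\qquad (f*A)_t=t^\nu f_t*A .
\end{equation}
In particular $\pi(f)=0$ implies $\pi(f_t)=0$ for all $t>0$.

The next lemma is the upper bound for fibres of \cite{NSW,SC}. In our setting it has a direct proof.

\begin{lem}\label{lem:fibre}
Let $m_s$ be the saturation of the indicator function of $\{|g|<s\}$. Then $m_s(x;y)=0$ if $d(x,y)\geq s$, and $m_s(x;y)\leq Cs^Q/|B(x,s)|$ in all cases.
\end{lem}

\begin{proof}
The first assertion is clear. Let $y,y'\in B(x,s)$, so that $y'=y\cdot g$ with $|g|<2s$. Right translation by $g$ has Jacobian $1$, and so does the induced map of $\R^n$. It therefore maps $\{y\}\times\R^p$ onto $\{y'\}\times\R^p$ preserving $\d\eta$. Hence $m_s(x;y)\leq m_{3s}(x;y')$. Integrating over $y'\in B(x,s)$ gives $|B(x,s)|\,m_s(x;y)\leq|\{|g|<3s\}|$.
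\end{proof}

\begin{lem}\label{lem:transfer}
Let $\omega$ be a compactly supported distribution on $\G$ such that $\|\pi(\omega)u\|_{L^2}\leq C\|\LL^tu\|_{L^2}$ for $u\in C_0^\infty(\R^n)$. Then $\|\rho(\omega)v\|\leq C\|\rho(A)v\|$ for every $\rho\in\Sigma$ and every smooth vector $v$.
\end{lem}

\begin{proof}
For $\theta\in C_0^\infty(\G)$, put $h_1=\omega*\theta$ and $h_2=A*\theta$. Then $\pi(C^2h_2^**h_2-h_1^**h_1)\geq0$. Since $\rho$ factors through the $C^*$-algebra generated by $\pi(L^1(\G))$, the same holds for $\rho$. Now let $\theta$ run through an approximate identity.
\end{proof}

\section{A division theorem allowing saturation}\label{sec:division}

Let $\Sw_0$ be the space of the functions in $\Sw(\G)$ orthogonal to all polynomials. It is a closed two-sided ideal, stable under translations and under $f\mapsto f^*$. Fix $\Phi\in\Sw(\G)$ with integral $1$ and all other moments zero, and put $\Psi=-\de_t\Phi_t|_{t=1}$. Then $\Psi\in\Sw_0$ and
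$$\int_a^b\Psi_t\,\frac{\d t}{t}=\Phi_a-\Phi_b\in\Sw_0 .$$
For every nontrivial irreducible $\rho$,
\begin{equation}\label{eq:approx}
 \rho(\Phi_a-\Phi_b)v\to v\qquad\text{as $a\to0$ and $b\to\infty$.}
\end{equation}
Indeed, $\rho(\Phi_b)\rho(X_i)v'=O(b^{-w_i})$ for smooth $v'$. The vectors $\rho(X_i)v'$ span a dense subspace, because $\rho$ has no invariant vector.

A distribution $\mathcal K$ on $\G$ is called \emph{regular homogeneous} if it is homogeneous and smooth away from the identity. If its degree is less than $-Q$, it is the sum of a compactly supported distribution and an integrable function, so $\rho(\mathcal K)$ is defined on smooth vectors. We use the following result \cite[Section 2 and Theorem 6.2]{CGGP}; see also \cite{Gl} and \cite[Appendix A]{ES}.

\begin{thm}[Christ, Geller, G{\l}owacki, Polin]\label{thm:CGGP}
Convolution with a regular homogeneous distribution $\mathcal K$ maps $\Sw_0$ into itself. Suppose that $\mathcal K=\mathcal K^*$ has degree less than $-Q$, and that $\rho(\mathcal K)$ is injective on smooth vectors for every nontrivial irreducible unitary representation $\rho$. Then $f\mapsto f*\mathcal K$ is a bijection of $\Sw_0$.
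\end{thm}

The cited theorem provides a left inverse which preserves $\Sw_0$. It is two-sided because $\mathcal K=\mathcal K^*$.

The next lemma is essentially Hebisch's \cite{He}. We give a proof, based on Dixmier's functional calculus \cite{Di}.

\begin{lem}\label{lem:hebisch}
There is $H=H^*\in\Sw_0$ such that $\pi(H)=0$, $\rho(H)\geq0$ for every unitary representation $\rho$, and $\rho(H)$ is injective for every nontrivial irreducible $\rho\notin\Sigma$.
\end{lem}

\begin{proof}
Let $\mathcal J=\{h\in\Sw_0:\pi(h)=0\}$, and let $\rho\notin\Sigma$ be nontrivial and irreducible. We first show that $\rho(\mathcal J)\neq0$. There is $f\in C_0^\infty(\G)$ with $\|\rho(f)\|>\|\pi(f)\|$. Replacing it by $f^**f$, we may assume that $f=f^*$ is nonnegative in every representation.

For real $s$ put $e_s=\sum_{l\geq1}(isf)^{*l}/l!$. The spectral theorem on $L^2(\G)$ gives $\|e_s\|_{L^2}\leq|s|\,\|f\|_{L^2}$. The $l$-th term is supported in $\{|g|\leq Cl\}$, and its $L^1$ norm is at most $e^{-l}$ when $l\geq e^2|s|\,\|f\|_{L^1}$. Using the $L^2$ bound on a ball of radius $C'(1+|s|)$ and the series outside it, we get for every $N$
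$$\int_\G(1+|g|)^N|e_s(g)|\,\d g\leq C_N(1+|s|)^{N+1+Q/2}.$$
Take $\chi\in C_0^\infty(\R)$ vanishing on $[0,\|\pi(f)\|]$, with $\chi(\|\rho(f)\|)=1$. Then
$$h=f*\Big(\frac1{2\pi}\int_\R\hat\chi(s)\,e_s\,\d s\Big)*f$$
belongs to $\Sw(\G)$, and $\tau(h)=\tau(f)^2\chi(\tau(f))$ for every unitary representation $\tau$. So $\pi(h)=0$ and $\rho(h)\neq0$. By \eqref{eq:approx}, $\rho$ does not annihilate all the functions $h*(\Phi_a-\Phi_b)\in\mathcal J$.

The common null space of $\rho(\mathcal J)$ is closed, invariant and proper, so it is zero. Take a dense sequence $(h_j)$ in $\mathcal J$. Then $H=\sum_j\varepsilon_jh_j^**h_j$ has the required properties, if the $\varepsilon_j>0$ are so small that the series converges in $\Sw(\G)$.
\end{proof}

\begin{prop}\label{prop:division}
If \emph{(R)} holds, there is $f\in\Sw_0$ such that, for all $u\in C_0^\infty(\R^n)$ and $0<a<b$,
\begin{equation}\label{eq:division}
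 \int_a^bt^\nu\pi(f_t)\LL^tu\,\frac{\d t}{t}=-\pi(\Phi_a)u+\pi(\Phi_b)u .
\end{equation}
\end{prop}

\begin{proof}
With $H$ as in Lemma \ref{lem:hebisch}, put
$$\mathcal K=A^**A+\int_0^\infty t^{-2\nu}H_t\,\frac{\d t}{t}.$$
The integral converges in $\Sw'(\G)$, since all moments of $H$ vanish. Thus $\mathcal K=\mathcal K^*$ is regular homogeneous of degree $-Q-2\nu$.

Let $v$ be a smooth vector of a nontrivial irreducible $\rho$. By Taylor's formula, $\rho(H_t)v=O(t^N)$ as $t\to0$ for every $N$, and
$$\langle\rho(\mathcal K)v,v\rangle=\|\rho(A)v\|^2+\int_0^\infty t^{-2\nu}\langle\rho(H_t)v,v\rangle\,\frac{\d t}{t}.$$
The integrand is continuous and nonnegative. So $\rho(\mathcal K)v=0$ forces $\rho(A)v=0$ and $\rho(H)v=0$. The first equation gives $v=0$ if $\rho\in\Sigma$, and the second does so if $\rho\notin\Sigma$.

By Theorem \ref{thm:CGGP} there is $f^0\in\Sw_0$ with $f^0*\mathcal K=-\Psi$. With $f=f^0*A^*$ this reads
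$$f*A+\Psi=-\int_0^\infty t^{-2\nu}f^0*H_t\,\frac{\d t}{t}.$$
The integral converges in $L^1(\G)$ and is annihilated by $\pi$. By \eqref{eq:flat}, $t^\nu\pi(f_t)\LL^t=-\pi(\Psi_t)$ for every $t>0$. Integration gives \eqref{eq:division}.
\end{proof}

\section{Fundamental solution for polynomials in homogeneous vector fields}\label{sec:fund}

We prove the four parts of Theorem \ref{thm:lift} in order.

\begin{proof}[Proof of \emph{(1)}]
Let $f$ be as in Proposition \ref{prop:division}. Let $F^{(a)}$ be the part of degree $a$ of the Taylor series of $F=f^\flat$ at $(0,0)$. Define, for $x\neq y$,
\begin{equation}\label{eq:defGamma}
 \Gamma=\lim_{b\to\infty}\Big(\int_0^bt^\nu(f_t)^\flat\,\frac{\d t}{t}-P_b\Big),\qquad
 P_b=\sum_{a<\mu}\frac{b^{\mu-a}}{\mu-a}F^{(a)}+F^{(\mu)}\log b .
\end{equation}
Here $P_b=0$ if $\nu<q$.

\emph{Convergence and regularity.} We have $t^\nu(f_t)^\flat=t^\mu F\circ\delta_{1/t}$. By \eqref{eq:taylor}, the difference $\int_1^b-\,P_b$ converges in $C^\infty(\R^{2n})$. It remains to study $\Gamma'=\int_0^1t^\nu(f_t)^\flat\,\d t/t$.

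On a compact set missing the diagonal we have $|(x,0)^{-1}\star(y,\eta)|\geq c(1+|(0,\eta)|)$. So $(f_t)^\flat$ and all its derivatives are $O(t^N)$ there, for every $N$, and $\Gamma'$ is smooth out of the diagonal. By \eqref{eq:flat}, the integral of $|(f_t)^\flat|$ in either variable is at most $\|f\|_{L^1}$. Since $\nu>0$, this proves the local integrability assertions. The substitution $t\mapsto\lambda t$ in \eqref{eq:defGamma} gives \eqref{eq:hom}, with $\Pi=-F^{(\mu)}$.

\emph{The equation.} For $u\in C_0^\infty$ we have $\int P_b(x,y)\LL^tu(y)\,\d y=0$, because $\mu<\nu$. Moreover $\pi(\Phi_a)u(x)\to u(x)$ as $a\to0$, and $\pi(\Phi_b)u(x)=O(b^{-q})$ as $b\to\infty$. So \eqref{eq:division} gives $\int\Gamma(x;y)\LL^tu(y)\,\d y=-u(x)$ for every $x$.

The action of $\G$ is polynomial. Hence the functions
$\pi(f_t)u(x)=\int f(g)u(x\cdot D_tg)\,\d g$, $0<t\leq1$, are bounded in $C^\infty(\R^n)$, and the same holds for $\check f$. Thus the operators $T,T^t$ associated with $\Gamma$ map $C_0^\infty$ into $C^\infty$. Since $T\LL^t=-\mathrm{Id}$, the operator $\LL^t$ is hypoelliptic, as in the proof of Theorem \ref{thm:main}(2). If $\LL$ is hypoelliptic too, Lemma \ref{lem:unique} identifies $\Gamma$ with one of the kernels of that theorem.

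\emph{The estimates.} Let $r=|I|+|J|>\mu$. Then $X_I^xX_J^yP_b=0$. Also $X_I^xX_J^yF$ is the kernel of $X_I\pi(f)X_J^t=\pi(h)$, for some $h\in\Sw(\G)$. Therefore
$$X_I^xX_J^y\Gamma=\int_0^\infty t^{\nu-r}(h_t)^\flat\,\frac{\d t}{t}.$$
Fix $N>|\nu-r|$. We have $|h|\leq C\sum_{j\geq0}2^{-j(N+Q)}\mathbf 1_{\{|g|<2^j\}}$, so Lemma \ref{lem:fibre} gives
$$|(h_t)^\flat(x;y)|\leq C\sum_{j\geq0}2^{-jN}\,\frac{\mathbf 1_{\{d(x,y)<2^jt\}}}{|B(x,2^jt)|}.$$
Substituting $s=2^jt$ in the $j$-th integral and summing $2^{-j(N+\nu-r)}$, we obtain \eqref{eq:est}.
\end{proof}

\begin{proof}[Proof of \emph{(2)}]
Since $\nu<q$ and $\R^p$ has homogeneous dimension $Q-q$,
\begin{equation}\label{eq:conv}
 \int_{\R^p}\big(1+|(x,0)^{-1}\star(y,\eta)|\big)^{\nu-Q}\,\d\eta\quad\text{is locally bounded in }(x,y).
\end{equation}
So the integral \eqref{eq:sat} converges for $x\neq y$, for every $\gamma\in C^\infty(\G\setminus\{0\})$ of degree $\nu-Q$.

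Assume (R) and put $\gamma=\int_0^\infty t^\nu f_t\,\d t/t$. This function is smooth away from the identity and homogeneous of degree $\nu-Q$. The same integral with $|f|$ in place of $f$ is at most $C|g|^{\nu-Q}$. By Fubini's theorem $\gamma^\flat$ is the function \eqref{eq:defGamma}, and (S) holds.

Assume (S), and let $\psi\in\Sw_0$. Then $\psi*\gamma\in\Sw_0$ by Theorem \ref{thm:CGGP}, and $|\psi|*|\gamma|\leq C(1+|g|)^{\nu-Q}$. By \eqref{eq:conv} we may apply Fubini's theorem, obtaining for $u\in C_0^\infty$
$$\pi(\psi*\gamma)\LL^tu(x)=\int_\G\psi(g)\int_\G\gamma(g')\,(\LL^tu)\big((x\cdot g)\cdot g'\big)\,\d g'\,\d g=-\pi(\psi)u(x).$$
So $\psi*\gamma*A+\psi$ is annihilated by $\pi$, hence by every $\rho\in\Sigma$. If $v$ is a smooth vector with $\rho(A)v=0$, it follows that $\rho(\psi)v=0$ for all $\psi\in\Sw_0$. For nontrivial $\rho$, \eqref{eq:approx} gives $v=0$.
\end{proof}

\begin{proof}[Proof of \emph{(3)}]
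Assume (R), let $|I|=\nu$ and put $h=X_I*f\in\Sw_0$. By \eqref{eq:division}, $-X_Iu$ is the limit in $\mathcal D'$ of $\int_a^b\pi(h_t)\LL^tu\,\d t/t$. Since $h$ has integral zero,
$$\|h_t*h_s^*\|_{L^1}+\|h_t^**h_s\|_{L^1}\leq C\min(t/s,s/t).$$
By the Cotlar--Stein lemma the operators $\int_a^b\pi(h_t)\,\d t/t$ are uniformly bounded on $L^2$, and (M) follows.

Assume (M), and let $v$ be a smooth vector of $\rho\in\Sigma$ with $\rho(A)v=0$. Lemma \ref{lem:transfer} gives $\rho(X_i)^{\nu/w_i}v=0$. By skew-symmetry $\rho(X_i)v=0$ for all $i$. So $v$ is invariant, and $v=0$ if $\rho$ is nontrivial.
\end{proof}

\begin{proof}[Proof of \emph{(4)}]
Only (E)$\Rightarrow$(R) remains. The volume formula of \cite{NSW}, made global by dilations in \cite[Theorem B]{BBB}, gives
$$c\,(s/r)^n\leq|B(x,s)|/|B(x,r)|\leq C(s/r)^q\qquad(0<r\leq s).$$
Since $n\geq2$, \eqref{eq:est} implies, with $d=d(x,y)$,
\begin{equation}\label{eq:twoest}
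 |(X_i^x)^l\,\Gamma(x;y)|\leq Cd^{\nu-l}/|B(x,d)|\qquad\text{for }l=\nu-1,\ \nu+1.
\end{equation}
Fix $i$ and $s\in\R$. Put $\Delta=\pi(\exp sX_i)-\mathrm{Id}$, $R=(\nu+1)|s|$ and $x_t=x\cdot\exp tX_i$. Then
$$\Delta^{\nu+1}u(x)=-\int k(x,y)\,\LL^tu(y)\,\d y,\qquad k=\Delta_x^{\nu+1}\Gamma .$$
Let $y$ lie outside the null set $\{x_t:|t|\leq R\}$. For each $l\leq\nu+1$, the finite difference $k(x,y)$ is the integral of $((X_i^x)^l\Gamma)(x_t;y)$ against a finite signed measure on $[-R,R]$, independent of $x$ and $y$. We use \eqref{eq:twoest} with $l=\nu+1$ when $d(x,y)\geq R+1$, and with $l=\nu-1$ otherwise. Since $d(x,x_t)\leq R$, we obtain
$$|k(x,y)|\leq\int_{-R}^R\kappa(x_t,y)\,\d\omega(t),\qquad\kappa(x,y)=\frac{\min(d,d^{-1})}{|B(x,d)|},$$
for some finite positive measure $\omega$.

By the doubling property and Schur's test, $\kappa$ is the kernel of a bounded operator on $L^2$. The flow of $X_i$ preserves measure, so $\|\Delta^{\nu+1}u\|_{L^2}\leq C\|\LL^tu\|_{L^2}$.

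Now let $v$ be a smooth vector of $\rho\in\Sigma$ with $\rho(A)v=0$. Lemma \ref{lem:transfer} gives $(\rho(\exp sX_i)-\mathrm{Id})^{\nu+1}v=0$. As $\rho(\exp sX_i)$ is unitary, it fixes $v$. This holds for all $s$ and $i$, so $v=0$ if $\rho$ is nontrivial.
\end{proof}

\section{Examples}\label{sec:examples}

In this section and the next we write $\de_j=\de_{x_j}$.

\begin{ex}[\textbf{A non-hypoelliptic Lifting}]
Let $\LL=X_1+iX_2$ with $X_1=\de_1$ and $X_2=x_1^2\de_2$, as in Example \ref{ex:miz}. Here $\nu=1$, $q=4$, and $\G$ is the Engel group. On the Heisenberg quotient of $\G$ the lifted operator is Lewy's operator. Its non-smooth null solutions pull back to $\G$, so the lift is not hypoelliptic.

Still, (M) holds. After a Fourier transform in $x_2$, a dilation and a reflection, it amounts to $\|x^2u\|_{L^2}\leq C\|u'-x^2u\|_{L^2}$ on $\R$. If $u\in C_0^\infty(\R)$ and $g=u'-x^2u$, then
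$$x^2u(x)=-\int_x^\infty x^2e^{(x^3-y^3)/3}g(y)\,\d y .$$
This kernel has integral $1$ in $x$. Its integral in $y$ is at most $4$, because $y^3-x^3\geq\frac34x^2(y-x)$ for $y>x$. Schur's test gives (M). So the function in Example \ref{ex:miz} is the saturation of a homogeneous kernel on the Engel group.
\end{ex}

\begin{ex}[\textbf{Degree above the homogeneous dimension}]
Let $\LL=\de_1^4+x_1^4\de_2^4=X_1^4+X_2^4$, with $X_1=\de_1$ and $X_2=x_1\de_2$. Here $\nu=4>q=3$, a case excluded in \cite{BiBr}. Condition (R) is immediate from $\langle\rho(A)v,v\rangle=\sum_i\|\rho(X_i)^2v\|^2$. So $\LL$ has a locally integrable global fundamental solution satisfying \eqref{eq:hom}, and \eqref{eq:est} holds for $|I|+|J|\geq2$.
\end{ex}

\begin{ex}[\textbf{An operator which is not a sum of squares}]
Let $M=x_1^4x_2^2+x_1^2x_2^4+x_3^6-3x_1^2x_2^2x_3^2$ be the Motzkin form, and let
$$\LL=\de_1^2+\de_2^2+\de_3^2+M\de_4^2\quad\text{on }\R^4,$$
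with dilation exponents $(1,1,1,4)$. Since $M\geq0$, the operator $\LL=\LL^t$ is hypoelliptic by the theorem of Ole\u\i nik and Radkevi\v c \cite{OR}. It is not a sum of squares of smooth real vector fields, because $M$ is not a sum of squares of cubic forms. Theorem \ref{thm:main} gives a nonnegative, symmetric, locally integrable fundamental solution of degree $-5$.
\end{ex}

\begin{ex}[\textbf{Kannai's operator}]\label{ex:kannai}
The operator $\LL=\de_1+x_1\de_2^2$ is hypoelliptic \cite{Ka} and has degree $1$ for the isotropic dilations. By Theorem \ref{thm:main}(1), the equation $\LL^tu=-\Dir_x$ has a tempered solution for every $x$.

In contrast, $\LL u=-\Dir_0$ has no solution near $0$. Take $g\in C_0^\infty((1,2))$ with integral $1$, and put $v(x)=\int e^{isx_2-s^2x_1^2/2}g(s)\,\d s$. Then $v\in\Sw(\R^2)$, $v(0)=1$ and $\LL^tv=0$. If $\chi\in C_0^\infty$ equals $1$ near $0$, the functions $\varphi_\tau(x)=\chi(x)v(\tau x)$ satisfy $\varphi_\tau(0)=1$, while $\LL^t\varphi_\tau\to0$ in $C_0^\infty$ as $\tau\to\infty$.
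\end{ex}

\begin{ex}[\textbf{Failure of local integrability}]\label{ex:counter}
Let $\LL$ be as in Theorem \ref{thm:counter}, and put $W=X_1+iX_2$. Then
$$\LL=\overline WW+X_3^2,\qquad\LL^t=W\overline W+X_3^2=\overline\LL .$$
We prove the second half of that theorem. The functions $\zeta=x_1-1-ix_2$ and
$$z_0=x_3+i\Big(\frac{x_1^{k+1}-1}{k+1}-\zeta-\frac k4\zeta^2\Big),\qquad z=z_0+iz_0^2,$$
are annihilated by $\overline W$ and vanish at $x^0$. Taylor expansion gives
$$\operatorname{Im}z=\tfrac k4\big((x_1-1)^2+x_2^2\big)+(x_3-x_2)^2+O(|x-x^0|^3).$$
So $\operatorname{Im}z\geq c|x-x^0|^2$ near $x^0$.

Let $\varphi_\tau=\chi e^{i\tau z}$, where $\chi$ has small support and equals $1$ near $x^0$. Up to terms which are exponentially small with all their derivatives, $\LL^t\varphi_\tau$ equals $\chi\,x_2^{2k}\de_3^2e^{i\tau z}$. For $|\alpha|\leq k-2$ and $\tau\geq1$ we get
$$|\de^\alpha\LL^t\varphi_\tau|\leq C\sum_{j=0}^{|\alpha|}\tau^{k-j}|x_2|^{2k-j}e^{-c\tau|x-x^0|^2}+Ce^{-c'\tau}.$$
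The right-hand side is uniformly bounded and tends to $0$ at every point as $\tau\to\infty$.

A distribution $u$ of order at most $k-2$ is locally a finite sum of derivatives of measures, of order at most $k-2$. By dominated convergence $\langle u,\LL^t\varphi_\tau\rangle\to0$. If $\LL u=-\Dir_{x^0}$ near $x^0$, this pairing would equal $-1$ for all $\tau$.
\end{ex}

\section{Appendix: Hypoellipticity of the operators in Theorem \ref{thm:counter}}

We keep the notation of Example \ref{ex:counter}. Since $\LL^t=\overline\LL$, the following proposition completes the proof of Theorem \ref{thm:counter}. The idea is that high frequencies concentrate on the plane $\{x_2=0\}$. As $W$ is transversal to this plane, one can localize with cut-off functions that are annihilated by $W$ to infinite order on it.

\begin{prop}
The operator $\LL=\overline WW+X_3^2$ is hypoelliptic.
\end{prop}

\begin{proof}
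\emph{Step 1: reduction to dyadic pieces.} Let $\LL u$ be smooth in an open set $\Omega$, and let $V\Subset\Omega$ be open. Multiply $u$ by a function in $C_0^\infty(\Omega)$ equal to $1$ on $V$. Then $u\in\mathcal E'(\R^3)$, $\LL u$ is smooth in $V$, and by elliptic regularity
$$\mathrm{WF}(u)\subset\{\xi_1=0,\ \xi_2+x_1^k\xi_3=0\}.$$
So, if $v=Pu$ for some PDO $P$, then $\hat v$ decreases rapidly in a cone $|\xi_1|+|\xi_2|\geq C|\xi_3|$.

Choose $\beta\in C_0^\infty(\{1/2<|s|<2\})$ with $\sum_{j\geq0}\beta(2^{-j}s)=1$ for $|s|\geq1$. For $\tau=2^j$ put $v_\tau=\beta(D_3/\tau)v$, where $D_3=-i\de_3$. Then $v-\sum_\tau v_\tau$ is smooth, and $v_\tau$ is polynomially bounded in $\tau$ in every $H^s(\R^3)$.

Call a family \emph{negligible} if its $L^2(V')$ norm is $O(\tau^{-\infty})$ for every $V'\Subset V$. We claim that $v$ is smooth in $V$ if and only if $v_\tau$ is negligible. By interpolation with the polynomial bounds, rapid decay in one local Sobolev norm implies rapid decay in all of them. This gives the ``if'' part. For the converse, write $v=\chi v+(1-\chi)v$ with $\chi\in C_0^\infty(V)$ equal to $1$ near $\overline{V'}$. The pieces of $\chi v$ decay rapidly. Those of $(1-\chi)v$ decay rapidly near $\overline{V'}$ in some negative Sobolev norm, because the convolution kernel of $\beta(D_3/\tau)$ is $O(\tau^{-\infty})$ away from the origin. Interpolation again proves the claim.

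The operators $\LL$, $W$ and $X_3$ commute with $\beta(D_3/\tau)$. So $\LL u_\tau$ is negligible. It suffices to show that
$$e_\tau=\big(|Wu_\tau|^2+|X_3u_\tau|^2\big)^{1/2}$$
is negligible. Indeed, $Wu$ and $X_3u$ are then smooth in $V$. So is $\de_3u$, because $(\operatorname{ad}W)^kX_3=i^kk!\,\de_3$. So is $(\de_1+i\de_2)u$, and therefore $u$ is smooth by ellipticity.
\medskip

\emph{Step 2: concentration on $\{x_2=0\}$.} Below, $V'\Subset V''\Subset V'''\Subset V$ are arbitrary open sets and $\|\cdot\|_{V'}$ is the $L^2(V')$ norm. Pairing $\LL u_\tau$ with $mu_\tau$, for a complex $m\in C_0^\infty(V)$, gives
\begin{equation}\label{eq:energy}
 \int\overline m\,e_\tau^2=-\int Wu_\tau\,\overline{(Wm)u_\tau}-\int X_3u_\tau\,\overline{(X_3m)u_\tau}+O(\tau^{-\infty}).
\end{equation}
Take $m=\chi^2x_2^{2N}$, with $N\geq1$ and $\chi\in C_0^\infty(V'')$ real and equal to $1$ on $V'$. The Cauchy--Schwarz inequality yields
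\begin{equation}\label{eq:cacc}
 \|x_2^Ne_\tau\|_{V'}\leq C\|x_2^{N-1}u_\tau\|_{V''}+O(\tau^{-\infty}).
\end{equation}

Next let $\beta_1\in C_0^\infty(\R)$ be equal to $1/(is)$ on the support of $\beta$. For $N\geq0$ we have
$x_2^{N+k}u_\tau=\tau^{-1}\beta_1(D_3/\tau)(x_2^NX_3u_\tau)$. The function $x_2^NX_3u_\tau$ is polynomially bounded in $L^2(\R^3)$, and the kernel of $\beta_1(D_3/\tau)$ is $O(\tau^{-\infty})$ away from the origin. Hence
\begin{equation}\label{eq:freq}
 \|x_2^{N+k}u_\tau\|_{V'}\leq C\tau^{-1}\|x_2^Ne_\tau\|_{V''}+O(\tau^{-\infty}).
\end{equation}

Let $\|u_\tau\|_{L^2}=O(\tau^{N_0})$. Alternating \eqref{eq:cacc} and \eqref{eq:freq}, we find for every $l\geq0$ and every $V'$
$$\|x_2^{l(k+1)}u_\tau\|_{V'}+\|x_2^{l(k+1)+1}e_\tau\|_{V'}=O(\tau^{N_0-l}).$$
With $\varepsilon=1/(k+2)$, this has two consequences:
\begin{itemize}
\item[(a)] $au_\tau$ is negligible if $a\in C^\infty$ vanishes to infinite order on $\{x_2=0\}$;
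\item[(b)] the restriction of $e_\tau$ to $\{|x_2|\geq\tau^{-\varepsilon}\}$ is negligible.
\end{itemize}
\medskip

\emph{Step 3: decay of the energy.} Let $0\leq\chi\in C_0^\infty(V'')$ be equal to $1$ on $V'$. Define
$$m_0(x_1,x_3)=\chi(x_1,0,x_3),\qquad m_{l+1}=i(\de_1+ix_1^k\de_3)m_l .$$
All these functions are supported in the support of $m_0$. By Borel's theorem there is $m\in C_0^\infty(V'')$ with $\de_2^lm=m_l$ on $\{x_2=0\}$ for every $l$. Since $W=i\de_2+(\de_1+ix_1^k\de_3)$, the function $Wm$ vanishes to infinite order on $\{x_2=0\}$. Moreover $|m-\chi|\leq C|x_2|$ and $|X_3m|\leq C|x_2|^k$.

Insert this $m$ in \eqref{eq:energy}. By (a), the first term on the right is $O(\tau^{-\infty})$. Hence
$$\|e_\tau\|_{V'}^2\leq\int\chi\,e_\tau^2\leq C\int_{V''}|x_2|\,e_\tau^2+C\|e_\tau\|_{V''}\|x_2^ku_\tau\|_{V''}+O(\tau^{-\infty}).$$
By (b) and by \eqref{eq:freq} with $N=0$, we conclude that
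$$\|e_\tau\|_{V'}^2\leq C\tau^{-\varepsilon}\|e_\tau\|_{V'''}^2+O(\tau^{-\infty}).$$
Since $e_\tau$ is polynomially bounded, iterating this inequality over nested open sets shows that $e_\tau$ is negligible.
\end{proof}

\end{document}
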